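\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bi}{\leftrightarrow}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\pa}{pa}
\DeclareMathOperator{\poly}{poly}

\title[Nested Treks and Model Equivalence]{Nested Treks and Equivalence of Bow-Free Gaussian Graphical Models with Vector-Valued Nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Covariance matrix, graphical model, model equivalence, trek, Verma constraint, weighted automaton}

\begin{document}

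\begin{abstract}
Different mixed graphs may define the same Gaussian structural equation model. For bow-free acyclic graphs the model constraints are recursively nested determinants, and a graphical characterization of model equivalence has been missing. We give one for models whose nodes are random vectors. To every walk we attach an integer, a signed count of \emph{nested treks}. Two bow-free acyclic graphs have the same model up to closure, for all dimensions of the nodes, if and only if they have the same skeleton and these integers agree on all walks between nonadjacent vertices. Walks and node dimensions of polynomial size suffice, and the condition can be checked in deterministic polynomial time. The algebraic form of the result holds even if one of the graphs has cycles. For scalar nodes the condition is sufficient, and we leave open whether it is necessary. We also show that in no dimension, the scalar one included, is equivalence generated by changes of boundedly many edges.
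\end{abstract}
\maketitle

\section{Introduction}

Let $G=(V,\mathcal D,\mathcal B)$ be a mixed graph on $n$ vertices, with directed edges $\mathcal D$ and bidirected edges $\mathcal B$. Attach to each vertex $v$ a random vector $X_v$ of dimension $d_v$, and suppose that
\begin{equation}\label{eq:sem}
X_v=\sum_{p\in\pa(v)}\Lambda_{pv}^TX_p+\epsilon_v,\qquad v\in V.
\end{equation}
The errors are jointly Gaussian, and for $u\ne v$ the errors $\epsilon_u,\epsilon_v$ are uncorrelated unless $u\bi v$. Write $\cM_d(G)$ for the resulting set of covariance matrices and $\cV_d(G)$ for its Zariski closure. The classical \emph{scalar} model has all $d_v=1$. Larger dimensions arise when nodes stand for groups of variables \cite{WNR}.

Covariance data can at best determine a graph up to equality of models, so one would like to read this equality from the graphs. For acyclic digraphs one compares skeletons and unshielded colliders \cite{Fry,VP}, whatever the dimensions of the nodes. For maximal ancestral graphs, Markov equivalence is decided by also comparing certain colliders on discriminating paths \cite{ARS}. Both results rest on conditional independence. Other mixed graphs impose further constraints. Drton, Robeva and Weihs \cite{DRW} recognized many of these as nested determinants. They asked for a trek-based criterion for model equivalence, and for efficient algorithms.

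The standard class in which to pose this question is that of \emph{bow-free acyclic path diagrams} (BAPs). These are the graphs that are acyclic and \emph{simple}, meaning that any two vertices are joined by at most one edge. Their parameters are generically identifiable \cite{BP}, and their constraints are determinants indexed by trees, of possibly exponential size \cite{vOD,vO}. The following is known for scalar nodes. Equality of skeletons and unshielded colliders is necessary for equivalence, and equality of skeletons and all collider triples is sufficient up to closure \cite{NMEB,ADDOW}. Neither condition is a characterization, and finding one is posed as an open problem in \cite{NMEB}. Equality of Zariski closures was studied in \cite{vOM}, and van Ommen \cite{vO} tests it with a randomized algorithm that evaluates constraints at a random point.

\begin{example}\label{ex:verma}
The introduction of \cite{DRW} features two BAPs that share the edges $2\to3\to4$ and $2\bi4$. The Verma graph has the further edges $1\to2$ and $1\to3$, and the other graph has $1\bi2$ and $1\bi3$ instead. In each model we may solve for $\sigma_{14}$ as a power series in the other correlations. Each monomial is a product along a walk from $1$ to $4$. The two series agree on every path. They differ on the walk $(1,3,1,2,4)$, whose coefficient is $1$ in the first graph and $0$ in the second.
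\end{example}

In Section~\ref{sec:nested} we define the coefficient $\nu_G(\pi)$ of any walk $\pi$ combinatorially, as a signed count of dissections of $\pi$ into treks. For a walk with two edges it records whether the middle vertex is a non-collider. Our main result is the following.

\begin{theorem}\label{thm:main}
There is a polynomial $N$ with the following property. For a simple mixed graph $G$ and a BAP $H$ on the same $n$ vertices, these statements are equivalent.
\begin{enumerate}
\item[(i)] $\cV_d(G)=\cV_d(H)$ for every dimension vector $d$.
\item[(ii)] $\cV_d(G)=\cV_d(H)$ for some $d$ with all $d_v>N(n)$.
\item[(iii)] $G$ and $H$ have the same skeleton, and $\nu_G(\pi)=\nu_H(\pi)$ for every walk $\pi$ between two distinct nonadjacent vertices.
\item[(iv)] Statement (iii) holds for the walks of length at most $N(n)$.
\end{enumerate}
Whether they hold can be decided in deterministic polynomial time. If $G$ is also acyclic, they imply that $\cM_d(G)$ and $\cM_d(H)$ have the same Euclidean closure for every $d$.
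\end{theorem}

The theorem settles the equivalence problem for BAPs in its dimension-free form. It does not settle the scalar problem. There it gives a sufficient condition that can be checked deterministically, and we do not know whether the condition is necessary.

The equivalence of (i) and (iii) is a power series expansion. The substance of the theorem is the bound $N(n)$ and the algorithm. The constraints of each graph are built recursively along its own topological order, and the two graphs need not have an order in common. We remove sinks of $H$ one at a time, and show that each removal is governed by a matrix of rank at most two. The corresponding identities are then verified in the \emph{parameters of $G$}, where they have small automata. The plan of extracting linear dependencies from one ordered object and verifying them in another is borrowed from the identity test for two read-once branching programs in \cite{GKST}. The verification uses the equivalence test for multitape automata of \cite{ACM}.

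Section~\ref{sec:background} collects background, and Section~\ref{sec:nested} introduces nested treks. Section~\ref{sec:sink} describes the removal of a sink, and Section~\ref{sec:decide} proves Theorem~\ref{thm:main}. In Section~\ref{sec:moves} we show that equivalence of BAPs is not generated by local changes, in contrast to the results of \cite{Chi,ZS} for acyclic digraphs and maximal ancestral graphs. Open problems are discussed in Section~\ref{sec:discussion}, and some proofs are deferred to two appendices.

\section{Background}\label{sec:background}

\subsection{Structural equation models}
The set $\cM_d(G)$ consists of the block matrices
\[
\phi_G(\Lambda,\Omega)=(I-\Lambda)^{-T}\Omega(I-\Lambda)^{-1},
\]
where $I-\Lambda$ is invertible, $\Omega$ is positive definite, $\Lambda_{uv}=0$ unless $u\to v$, and $\Omega_{uv}=0$ unless $u=v$ or $u\bi v$. The image of any neighborhood of $(0,I)$ is Zariski dense in $\cV_d(G)$. From now on all graphs are simple. The subgraph induced by $U$ is denoted by $G[U]$.

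\subsection{Trek rule}
A \emph{step} is an ordered pair of vertices that are equal or adjacent. A step $(u,u)$ is treated as a bidirected edge. A \emph{walk} of length $k$ is a sequence $\pi=(u_0,\dots,u_k)$ whose consecutive pairs are steps, and $u_1,\dots,u_{k-1}$ form its \emph{interior}. A \emph{path} is a walk without repeated vertices. An interior position is a \emph{collider} if both incident steps have an arrowhead there. A \emph{trek} is a walk without colliders. It thus consists of steps against directed edges, then at most one bidirected step, and then steps along directed edges.

Introduce a noncommuting letter $\theta_{uv}$ for each step, and let $\theta^\pi$ be the product of the letters along $\pi$. Form three matrices whose entries are zero except that
\[
\Lambda_{uv}=\theta_{uv}\ \ (u\to v),\qquad \Lambda'_{uv}=\theta_{uv}\ \ (u\leftarrow v),\qquad \Omega_{uv}=\delta_{uv}+\theta_{uv}\ \ (u=v\text{ or }u\bi v).
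\]
Put $T=(I-\Lambda)^{-1}$, $T'=(I-\Lambda')^{-1}$ and $(\sigma_{uv})=T'\Omega T$. Expanding the inverses gives Wright's trek rule \cite{Wri} in the form
\begin{equation}\label{eq:trek}
\sigma_{uv}=\delta_{uv}+\sum_{\tau}\theta^\tau ,
\end{equation}
where $\tau$ runs over the treks of positive length from $u$ to $v$. Substituting matrices with $\theta_{vu}=\theta_{uv}^T$ recovers $\phi_G$ near $(0,I)$.

\subsection{Rational series}
All series have rational coefficients and noncommuting letters. We write $g(x)$ for the coefficient of the word $x$ in $g$, and define quotients by $(gy^{-1})(x)=g(xy)=(x^{-1}g)(y)$.

An \emph{automaton} of size $m$ is an expression $c\,(I-\sum_\theta A_\theta\theta)^{-1}t$, where the $A_\theta$ are rational $m\times m$ matrices, $c$ is a row and $t$ a column. A \emph{two-tape automaton} is defined in the same way over two copies of the alphabet, where letters from different copies commute. We use three facts.

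\begin{enumerate}
\item[(R1)] On one or two tapes, automata for sums, for products, and for the inverse of a matrix with constant term $I$ can be constructed in polynomial time; see \cite{BR}.
\item[(R2)] On one tape, call a linear space of series \emph{closed} if it is stable under right quotients by letters. The \emph{rank} of $g$ is the rank of the Hankel matrix $(g(xy))_{x,y}$. It equals the least dimension of a closed space containing $g$, and also the least size of an automaton for $g$. From any automaton one can compute a minimal one in polynomial time. Its entries can be taken to be ratios of Hankel minors indexed by words no longer than the rank \cite{BR,Kie}.
\item[(R3)] On one or two tapes, a nonzero series with an automaton of size $m$ has a nonzero term of total degree at most $m$ \cite{HK,Wor}. Whether the series is zero can be decided in deterministic polynomial time \cite[Theorem~2]{ACM}.
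\end{enumerate}
By applying (R3) to homogeneous components with prescribed prefixes, one also finds a nonzero term of lowest degree in polynomial time.

\section{Nested treks}\label{sec:nested}

For each step put $s_{uv}=\sigma_{uv}-\delta_{uv}$. By \eqref{eq:trek}, $s_{uv}$ equals $\theta_{uv}$ plus terms of higher degree. Hence the $s_{uv}$ form a second system of free generators of the power series algebra. Unlike the parameters, they have the same meaning for all graphs with a given skeleton. We identify a walk $\pi$ with the word $s^\pi$.

\begin{definition}
Let $\pi=(u_0,\dots,u_k)$ be a walk with $k\ge2$, and view $0,\dots,k$ as the corners of a convex polygon. A \emph{chord} is a diagonal $\{i,j\}$ for which $(u_i,u_j)$ is a step. A \emph{nested trek} on $\pi$ is a set $\mathcal C$ of noncrossing chords with the following property. For each cell of the resulting dissection, with corners $i_0<\dots<i_r$, the walk $(u_{i_0},\dots,u_{i_r})$ is a trek. We define
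\[
\nu_G(\pi)=\sum_{\mathcal C}(-1)^{|\mathcal C|},
\]
where the sum is over the nested treks on $\pi$.
\end{definition}

The number $\nu_G(\pi)$ is \emph{local}. It depends only on the chords of $\pi$ and on the edge marks at the vertices in its interior.

\begin{example}
In Example~\ref{ex:verma}, let $\pi=(1,3,1,2,4)$. The cell on the side $\{0,4\}$ must be the trek $(1,3,4)$, since every other choice has a collider at $2$ or $3$. The remaining walk $(3,1,2,4)$ has a collider at $2$, and must be cut into $(3,2,4)$ and $(3,1,2)$. The last walk is a trek only in the Verma graph.
\end{example}

\begin{proposition}[Nested trek rule]\label{prop:rule}
With sums over the walks of length at least two from $u$ to $v$,
\begin{align*}
\sigma_{uv}&=\sum_\pi\nu_G(\pi)s^\pi &&\text{if $(u,v)$ is not a step,}\\
\theta_{uv}&=s_{uv}-\sum_\pi\nu_G(\pi)s^\pi &&\text{if $(u,v)$ is a step.}
\end{align*}
\end{proposition}

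\begin{proof}
This is the usual inversion of a series by polygon dissections. Let $t_{uv}$ be the sum of $\theta^\tau$ over the treks of length at least two from $u$ to $v$. Then $\sigma_{uv}=t_{uv}$ for a non-step, and $\theta_{uv}=s_{uv}-t_{uv}$ for a step. Substitute the second equation into $t_{uv}$ repeatedly. Each letter either becomes a letter $s$, or is opened into a longer trek at the cost of a sign. The ways to arrive at $s^\pi$ are the nested treks on $\pi$, with one chord for each opened letter.
\end{proof}

The next result, proved in Appendix~\ref{app:geometry}, connects these series to the models. The \emph{commutative image} of a series is obtained by letting all letters commute and setting $s_{uv}=s_{vu}$.

\begin{proposition}\label{prop:geometry}
Let $G$ be simple, let $H$ be a BAP, and fix $d$.
\begin{enumerate}
\item[(a)] Statement (iii) of Theorem~\ref{thm:main} implies $\cV_d(G)=\cV_d(H)$.
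\item[(b)] If $\cV_d(G)=\cV_d(H)$, then the skeletons agree. For distinct nonadjacent $u,v$, the two series $\sigma_{uv}$ then agree on walks of length less than $\min_w d_w$, and they have the same commutative image.
\item[(c)] If $\cV_d(G)=\cV_d(H)$ and $G$ is a BAP, then $\cM_d(G)$ and $\cM_d(H)$ have the same Euclidean closure.
\end{enumerate}
\end{proposition}

\section{Removing a sink}\label{sec:sink}

\subsection{Walks with restricted interior}
Let $X$ be a simple mixed graph on $V$. It is convenient to give each $u\in V$ a new child $u^+$ that has no other neighbor. Let $V^+$ be the enlarged vertex set. For $U\subseteq V$ and distinct $a,b\in V^+\setminus U$, define
\[
f^{X,U}_{ab}=\sum_\pi\nu_X(\pi)s^\pi ,
\]
where $\pi$ runs over the walks from $a$ to $b$ whose interior is nonempty and lies in $U$. The vertices $a$ and $b$ may be adjacent.

Let $X^U_{ab}$ be obtained from $X[U\cup\{a,b\}]$ by deleting any edge between $a$ and $b$, and making all edges out of $a$ or $b$ bidirected. Let $N_a$ and $N_b$ be the sets of neighbors of $a$ and $b$ in $U$.

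\begin{lemma}\label{lem:pair}
The series $f^{X,U}_{ab}$ equals $\sigma_{ab}$ in the graph $X^U_{ab}$. Moreover,
\begin{equation}\label{eq:K}
f^{X,U}_{ab}=\sum_{q\in N_a,\;r\in N_b}s_{aq}K^{ab}_{qr}s_{rb},
\end{equation}
where the $K^{ab}_{qr}$ have automata of size $\poly(n)$ in the parameters of $X[U]$.
\end{lemma}

\begin{proof}
Work in $X^U_{ab}$, with the row $\theta_a=(\theta_{aq})_{q\in N_a}$ and the column $\theta_b=(\theta_{rb})_{r\in N_b}$. No trek has $a$ or $b$ in its interior, except next to a step $(a,a)$ or $(b,b)$ in a trek with equal ends. Sorting treks by their first and last steps gives
\begin{equation}\label{eq:JQ}
(s_{aq})_{q\in N_a}=\theta_aJ_a,\qquad (s_{rb})_{r\in N_b}=J'_b\theta_b,\qquad \sigma_{ab}=\theta_aQ\theta_b .
\end{equation}
Here $(J_a)_{qq'}$ is $\sigma_{qq'}$ if $q\to a$, and $T_{qq'}$ if $q\bi a$. Likewise $(J'_b)_{r'r}$ is $\sigma_{r'r}$ if $r\to b$, and $T'_{r'r}$ if $r\bi b$. The entry $Q_{qr}$ is $\sigma_{qr}$ if both $q$ and $r$ are parents, $T_{qr}$ if only $r$ is, $T'_{qr}$ if only $q$ is, and $0$ otherwise. All these entries are computed in $X[U]$.

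The matrices $J_a$ and $J'_b$ have constant term $I$. So $\sigma_{ab}$ has the form \eqref{eq:K} with $K^{ab}=J_a^{-1}Q(J'_b)^{-1}$, and (R1) gives the automata. In particular, $\sigma_{ab}$ involves only walks with interior in $U$. By Proposition~\ref{prop:rule} and locality it equals $f^{X,U}_{ab}$.
\end{proof}

The added children let us express all covariances through these series. For $u,q\in U$ with $u\neq q$, and for $a\in V\setminus U$, we have $s_{qq^+}=(1+s_{qq})\theta_{qq^+}$ and hence
\begin{equation}\label{eq:plus}
\begin{aligned}
f^{X,U}_{aq^+}&=\sigma_{aq}(1+s_{qq})^{-1}s_{qq^+},\\
f^{X,U}_{u^+q^+}&=s_{u^+u}(1+s_{uu})^{-1}\sigma_{uq}(1+s_{qq})^{-1}s_{qq^+}.
\end{aligned}
\end{equation}
Here $\sigma_{aq}$ and $\sigma_{uq}$ are either letters, or sums of $\nu_X(\pi)s^\pi$ over walks with interior in $U$. If $q\notin U$, then every series $f^{X,U}_{aq^+}$ is zero. These observations and their mirror images prove the next lemma.

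\begin{lemma}\label{lem:base}
Let $G$ and $H$ have the same skeleton. If $\nu_G=\nu_H$ on all walks of length at most $m$ between distinct nonadjacent vertices of $V$, then $f^{G,U}_{ab}$ and $f^{H,U}_{ab}$ agree up to degree $m$, for all $U$ and all nonadjacent $a,b\in V^+\setminus U$. Conversely, if $f^{G,V}_{u^+v^+}=f^{H,V}_{u^+v^+}$ for all $u\neq v$, then statement (iii) of Theorem~\ref{thm:main} holds.
\end{lemma}

\subsection{The recursion}
Suppose that $z\in U$ has no children in $U$, and put $U'=U\setminus\{z\}$. We express $f=f^{X,U}_{ab}$ through series that belong to $U'$. In this subsection, covariances are computed in $X^U_{ab}$, while $N_a$, $N_b$, $N_z$ and the matrices $K$ refer to $U'$. Define
\[
R_{ab}(i,j)=\sigma_{ij}-\sum_{q\in N_a,\;r\in N_b}\sigma_{iq}K^{ab}_{qr}\sigma_{rj},
\]
and define $R_{az}$ and $R_{zb}$ in the same way. Put
\begin{align*}
F&=f^{X,U'}_{ab}, & A&=R_{ab}(a,z), & B&=R_{ab}(z,b), & C&=R_{ab}(z,z)-1.
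\end{align*}
If $z\to a$, put $A_1=R_{az}(a,z)$ and $C_1=R_{az}(z,z)-1$. If $z\to b$, put $B_2=R_{zb}(z,b)$ and $C_2=R_{zb}(z,z)-1$. In the absence of the respective edge, these series are zero. Finally, let
\[
\alpha=A-A_1,\qquad \beta=B-B_2 .
\]
A walk is \emph{$z$-free} if it has positive length and $z$ is not in its interior. A series is $z$-free if it is supported on such walks.

\begin{theorem}\label{thm:sink}
All series just defined are $z$-free, and
\begin{equation}\label{eq:node}
f=F+\mathbf u\,(I-M)^{-1}\mathbf v,
\end{equation}
where
\begin{equation}\label{eq:generic}
\mathbf u=\begin{pmatrix}A_1&A\end{pmatrix},\qquad
M=\begin{pmatrix}-C_1&C_2-C\\0&-C_2\end{pmatrix},\qquad
\mathbf v=\begin{pmatrix}\beta\\B_2\end{pmatrix}.
\end{equation}
The terms of $f$ with exactly one interior occurrence of $z$ add up to
\begin{equation}\label{eq:once}
A_1\beta+AB_2=AB-\alpha\beta .
\end{equation}
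If $\alpha=0$ or $\beta=0$, then \eqref{eq:node} also holds with
\begin{equation}\label{eq:schur}
\mathbf u=A,\qquad M=-C,\qquad \mathbf v=B .
\end{equation}
\end{theorem}

\begin{proof}
Let $\lambda=\theta_{az}$ if $z\to a$, and $\lambda=0$ otherwise. Let $\mu=\theta_{zb}$ if $z\to b$, and $\mu=0$ otherwise. The only possible children of $z$ are $a$ and $b$. So a trek from $a$ to $b$ passes through $z$ exactly if it starts with $a\leftarrow z$ or ends with $z\to b$. By inclusion and exclusion, with the matrices of \eqref{eq:JQ} for $U'$,
\[
\sigma_{ab}-\lambda\sigma_{zb}-\sigma_{az}\mu+\lambda\sigma_{zz}\mu=\theta_aQ\theta_b .
\]
In the same way, $\sigma_{aq}-\lambda\sigma_{zq}=(\theta_aJ_a)_q$ for $q\in N_a$, and $\sigma_{rb}-\sigma_{rz}\mu=(J'_b\theta_b)_r$ for $r\in N_b$. Inserting these into $\theta_aQ\theta_b=(\theta_aJ_a)K^{ab}(J'_b\theta_b)$ gives
\begin{equation}\label{eq:lm}
f=F+\lambda B+A\mu-\lambda(1+C)\mu .
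\end{equation}

If $a\bi z$ is not an edge of $X^U_{ab}$, the same argument for treks from $a$ to $z$ gives $R_{az}(a,z)=\lambda R_{az}(z,z)$. When $a$ and $z$ are nonadjacent, this says that $\sigma_{az}=f^{X,U'}_{az}$. When $z\to a$, it says that $\lambda(1+C_1)=A_1$, an equation that holds trivially in the other cases. Symmetrically, $(1+C_2)\mu=B_2$, and $\sigma_{zb}=f^{X,U'}_{zb}$ for nonadjacent $z,b$. Together with \eqref{eq:plus}, applied to $U'$, this shows that all the series are $z$-free.

Put $\eta=\lambda+(A-\lambda(1+C))(1+C_2)^{-1}$. Then
\[
\lambda=A_1-\lambda C_1,\qquad \eta=A+\lambda(C_2-C)-\eta C_2,\qquad f=F+\lambda\beta+\eta B_2 .
\]
This is \eqref{eq:node} with \eqref{eq:generic}. The terms with one interior $z$ form $\mathbf u\mathbf v$, which gives \eqref{eq:once}.

Suppose that $\alpha=0$; the case $\beta=0$ is symmetric. The edge $a\bi z$ is absent, for otherwise $\alpha$ would contain $s_{az}$. If $a$ and $z$ are nonadjacent, then $A=\alpha=0$ and $\lambda=0$. If $z\to a$, compare the terms of $A$ and $A_1$ that begin with $s_{aq}$. This gives $\sum_rK^{ab}_{qr}\sigma_{rz}=\sum_rK^{az}_{qr}\sigma_{rz}$ for each $q\in N_a$, and hence $C=C_1$. In both cases $\lambda(1+C)=A$, so \eqref{eq:lm} becomes $f=F+A(1+C)^{-1}B$.
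\end{proof}

We always use \eqref{eq:schur} when $\alpha=0$ or $\beta=0$, and \eqref{eq:generic} otherwise. The entries of $\mathbf u$, $M$ and $\mathbf v$ are then given by explicit formulas in the following \emph{inputs}:
\begin{itemize}
\item the series $f^{X,U'}_{ab}$;
\item series $f^{X,U'}_{ij}$ for nonadjacent $i,j$, which supply the covariances of $z$;
\item only if $\alpha\ne0$ and $\beta\neq0$, the series $f^{X,U'}_{az}$ if $z\to a$, and $f^{X,U'}_{zb}$ if $z\to b$.
\end{itemize}

The inputs of the last kind can be recovered from $f$. Let $\kappa_z$ be the homomorphism that sets all letters involving $z$ to zero, so that $F=\kappa_zf$. Suppose that $z\to a$, and choose a walk $y$ with $\beta(y)\ne0$. By \eqref{eq:once}, we have $f(xy)=A_1(x)\beta(y)+A(x)B_2(y)$ for each $z$-free walk $x$ from $a$ to $z$. Since $A_1=s_{az}-f^{X,U'}_{az}$, the walks $x$ of length at least two yield
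\begin{equation}\label{eq:extract}
f^{X,U'}_{az}=-\frac1{\beta(y)}\Big(\sum_{r\in N_z}\kappa_z\big(f\,(s_{rz}y)^{-1}\big)s_{rz}
+B_2(y)\sum_{r\in N_b}\kappa_z\big(f s_{rb}^{-1}\big)\sigma_{rz}\Big).
\end{equation}
If $z\to b$, the mirror image of this formula gives $f^{X,U'}_{zb}$ from a walk on which $\alpha$ is nonzero.

\section{Deciding equivalence}\label{sec:decide}

Throughout this section, $G$ is simple and $H$ is a BAP with the same skeleton.

\subsection{Computing in the parameters of a graph}
Let $X\in\{G,H\}$ and $U\subseteq V$. The \emph{$(X,U)$-coordinates} consist of the parameters $\theta_{uv}$ of $X[U]$ for the steps inside $U$, and of the letters $s_{uv}$ for all other steps. They are free generators and agree with the letters $s$ to first order. Passing between the two systems therefore preserves the lowest-degree component of a series. Automata, ranks and closed spaces will refer to these coordinates. Coefficients $g(x)$ and quotients by walks continue to refer to the letters $s$.

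For a series $g$ on walks from $a$ to $b$, where $a,b\neq z$, put
\[
D_zg=\sum_{x,y}g(xy)\,x\otimes y ,
\]
where $x$ runs over walks from $a$ to $z$ and $y$ over walks from $z$ to $b$. This is a series on two tapes, the second of which we read backwards. The proof of the next lemma is in Appendix~\ref{app:automata}.

\begin{lemma}\label{lem:ops}
Let $g$ be given by an automaton in the $(X,U)$-coordinates, let $e$ be a step, and let $z\in U$. The following can be computed in polynomial time.
\begin{enumerate}
\item[(a)] Automata for $gs_e^{-1}$ and $s_e^{-1}g$. Moreover, every closed space containing $g$ can be enlarged by $\poly(n)$ dimensions to a closed space containing $gs_e^{-1}$.
\item[(b)] An automaton for $\kappa_zg$ in the $(X,U\setminus\{z\})$-coordinates. Moreover, $\kappa_z$ maps closed spaces to closed spaces.
\item[(c)] A two-tape automaton for $D_zg$.
\end{enumerate}
\end{lemma}

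Let $[g]^\circ$ denote the part of $g$ supported on $z$-free walks. Its terms of length at least two are obtained by removing the first and last letters, applying $\kappa_z$, and restoring the two letters. So an automaton for $[g]^\circ$ in the $(X,U\setminus\{z\})$-coordinates can be computed as well.

\subsection{The test}
Let $z_1,\dots,z_n$ be a topological order of $H$, and put $U_k=\{z_1,\dots,z_k\}$. At each level $k=n,\dots,0$, certain ordered pairs $(a,b)$ of distinct vertices in $V^+\setminus U_k$ receive a \emph{candidate} for $f^{H,U_k}_{ab}$. A candidate is a series on walks from $a$ to $b$ with nonempty interior in $U_k$. It is stored as a minimal automaton in the $(G,U_k)$-coordinates. Every nonadjacent pair receives the candidate $f^{G,U_k}_{ab}$, and adjacent pairs receive candidates as described below.

For $k=n,\dots,1$, put $z=z_k$ and process each level-$k$ pair $(a,b)$ that has a candidate $g$. Write $f=f^{H,U_k}_{ab}$.

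\medskip\noindent\emph{Step 1: computations in $H$.}
Apply Theorem~\ref{thm:sink} to $H$. Decide whether $\alpha$ and $\beta$ vanish. If neither does, find a shortest walk in the support of each. Put
\[
\mathbf l=\mathbf u(I-M)^{-1},\qquad \mathbf r=(I-M)^{-1}\mathbf v .
\]
A walk factors uniquely into $z$-free walks. Hence $f(xy)=\mathbf l(x)\mathbf r(y)$ for all walks $x$ from $a$ to $z$ and $y$ from $z$ to $b$. The matrix $(f(xy))$ thus has rank $\rho\le2$. Find walks $x_1,\dots,x_\rho$ and $y_1,\dots,y_\rho$ for which $P=(f(x_iy_j))$ is invertible. To do so, take $x_1\otimes y_1$ to be a lowest term of $D_zf$, and $x_2\otimes y_2$ to be a lowest term of
\[
D_zf-f(x_1y_1)^{-1}(fy_1^{-1})\otimes(x_1^{-1}f),
\]
as long as these series are nonzero.

By Lemmas~\ref{lem:pair} and~\ref{lem:ops}, all series in this step have automata of size $\poly(n)$ in coordinates of $H$. By (R3), all chosen walks have length at most a polynomial $L(n)$. They do not depend on $g$.

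\medskip\noindent\emph{Step 2: candidates for the next level.}
Offer $\kappa_zg$ to the pair $(a,b)$. If $\alpha\ne0$, $\beta\neq0$ and $z\to a$ in $H$, offer to $(a,z)$ the right-hand side of \eqref{eq:extract}, evaluated as follows. The series $f$ is replaced by $g$, and $\sigma_{rz}$ is read from the candidate of $(r^+,z)$ by \eqref{eq:plus}. The numbers $\beta(y)$ and $B_2(y)$ are those of $H$. Treat $(z,b)$ symmetrically if $z\to b$. A pair that already has a candidate keeps it, and any other pair accepts the first offer.

Every input for $f$ now has a candidate at level $k-1$. Let $\tilde F$, $\tilde{\mathbf u}$, $\tilde M$, $\tilde{\mathbf v}$ be obtained from the formulas for $F$, $\mathbf u$, $M$, $\mathbf v$ by replacing each input with its candidate.

\medskip\noindent\emph{Step 3: verification in $G$.}
Using (R3), test the two-tape identity
\begin{equation}\label{eq:T1}
D_zg=\sum_{i,j}(P^{-1})_{ji}\,(gy_j^{-1})\otimes(x_i^{-1}g)
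\end{equation}
in the $(G,U_k)$-coordinates. For all $i,j\le\rho$, test the one-tape identities
\begin{equation}\label{eq:T2}
\begin{aligned}
{[g]}^\circ&=\tilde F, & [gy_j^{-1}]^\circ&=\tilde{\mathbf u}\,\mathbf r(y_j),\\
[x_i^{-1}g]^\circ&=\mathbf l(x_i)\,\tilde{\mathbf v}, & [x_i^{-1}gy_j^{-1}]^\circ&=\mathbf l(x_i)\,\tilde M\,\mathbf r(y_j)
\end{aligned}
\end{equation}
in the $(G,U_{k-1})$-coordinates. The algorithm \emph{accepts} if all tests at all levels succeed.

\medskip
The series $f$ itself satisfies \eqref{eq:T1}, because $P$ is a maximal nonsingular submatrix of $(f(xy))$. By \eqref{eq:node}, it also satisfies \eqref{eq:T2} with the tildes removed.

\subsection{Correctness}

\begin{lemma}\label{lem:sound}
If the algorithm accepts, then every candidate at level $k$ equals the corresponding series $f^{H,U_k}_{ab}$. In particular, statement (iii) of Theorem~\ref{thm:main} holds.
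\end{lemma}

\begin{proof}
At level $0$ both series are zero. Assume the claim at level $k-1$, and let $g$ be a candidate at level $k$. Then the tildes in \eqref{eq:T2} may be removed. We show that
\[
g(pwq)=f(pwq)\qquad\text{for } p\in\{1,x_1,\dots,x_\rho\},\quad q\in\{1,y_1,\dots,y_\rho\}
\]
and every walk $w$ of positive length with matching ends. Here $1$ is the empty word. We use induction on the number of interior occurrences of $z$ in $w$. For $z$-free $w$ the claim is \eqref{eq:T2}. Otherwise, cut $w=w_1w_2$ at an interior $z$. By \eqref{eq:T1},
\[
g(pw_1w_2q)=\sum_{i,j}g(pw_1y_j)\,(P^{-1})_{ji}\,g(x_iw_2q).
\]
The same identity holds for $f$, and the induction hypothesis applies to $w_1$ and $w_2$. Taking $p=q=1$ gives $g=f$. The last assertion follows from the case $k=n$ and Lemma~\ref{lem:base}.
\end{proof}

A product of two series may double the size of an automaton, and this could be fatal over $n$ levels. The point of \eqref{eq:extract} is that it is \emph{linear} in $f$, so that the growth is only additive.

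\begin{lemma}\label{lem:size}
All candidates, and both sides of all tests, have automata of size and bit length $\poly(n)$. The algorithm runs in polynomial time.
\end{lemma}

\begin{proof}
Let $\mathcal E$ and $\mathcal H$ be closed spaces, and let $\ell\in\mathcal E$. Then $\mathcal E+\ell\mathcal H$ is closed. Indeed, if $/\theta$ denotes the right quotient by a coordinate, then
\[
(\ell h)/\theta=\ell\,(h/\theta)+h(1)\,(\ell/\theta).
\]

Now start from a smallest closed space containing a candidate $g$. The quotients in \eqref{eq:extract} require at most $L(n)+2n$ applications of Lemma~\ref{lem:ops}(a). We then apply $\kappa_z$, and multiply at most $2n$ elements of the resulting space by series of rank $\poly(n)$. So the offered candidate has rank at most that of $g$ plus $\poly(n)$. The same holds for the mirror formula, since reversing words preserves rank, and for $\kappa_zg$. The candidates of nonadjacent pairs have rank $\poly(n)$ by Lemma~\ref{lem:pair}. As there are $n$ levels, all candidates have rank $\poly(n)$.

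For the bit length, note that a polygon with $m+1$ corners has at most $6^m$ dissections. Hence $|\nu(\pi)|\le6^{|\pi|}$, and the integers $\beta(y)$ and $B_2(y)$ have $\poly(n)$ bits. Suppose that $|g(x)|\le\Gamma\cdot12^{|x|}$ for all $x$. Then the right-hand side of \eqref{eq:extract} obeys such a bound with the constant $\Gamma\cdot(12^{|y|}+24|B_2(y)|)$. A common denominator of the coefficients is multiplied by $\beta(y)$. After $n$ levels, both $\Gamma$ and the denominator still have $\poly(n)$ bits.

By \eqref{eq:trek}, the coefficient of a word of length $m$ in the coordinates is a sum of at most $2^m$ coefficients $g(x)$ with $|x|\le m$. So by (R2), the minimal automaton of each candidate has bit length $\poly(n)$. The same argument covers quotients of a candidate, or of $f$, by walks of length $O(L(n))$, which we compute one letter at a time, minimizing after each letter.

Each side of a test is built from candidates and such quotients by (R1) and Lemma~\ref{lem:ops}, in an expression of bounded depth with $\poly(n)$ terms. Finally, there are $O(n^3)$ candidates.
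\end{proof}

\begin{lemma}\label{lem:complete}
There is a polynomial $N$ such that the algorithm accepts whenever statement (iv) of Theorem~\ref{thm:main} holds.
\end{lemma}

\begin{proof}
Suppose that (iv) holds with a length bound $N$. By Lemma~\ref{lem:base}, the candidates of nonadjacent pairs agree with the series of $H$ up to degree $N$. Formula \eqref{eq:extract} is exact for $H$, and it shortens words by at most $L(n)+1$ letters. By descending induction on the level, every candidate agrees with the series of $H$ up to degree $N-n(L(n)+1)$.

The series of $H$ satisfy all tests exactly. So in each test the two sides agree up to degree $N-(n+2)(L(n)+1)$, and this remains true in the coordinates of $G$. By Lemma~\ref{lem:size}, their difference has an automaton of size at most a polynomial $S(n)$. By (R3) the difference is zero if we take $N=S(n)+(n+2)(L(n)+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
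Take $N$ from Lemma~\ref{lem:complete}. Clearly (i) implies (ii), and (ii) implies (iv) by Proposition~\ref{prop:geometry}(b). If (iv) holds, then the algorithm accepts, and (iii) follows from Lemma~\ref{lem:sound}. Finally, (iii) implies (i) by Proposition~\ref{prop:geometry}(a). The statements thus hold exactly when the skeletons agree and the algorithm accepts, which takes polynomial time by Lemma~\ref{lem:size}. The last assertion is Proposition~\ref{prop:geometry}(c).
\end{proof}

\section{Beyond single edge changes}\label{sec:moves}

Equivalent acyclic digraphs are connected by changes of one edge at a time within their equivalence class \cite{Chi}, and so are Markov equivalent directed maximal ancestral graphs \cite{ZS}. Nothing of this kind holds for BAPs. The reason is that \eqref{eq:schur} can arise in two unrelated ways, through $\alpha=0$ or through $\beta=0$.

Fix $k\ge2$. On the vertices $c,t_1,\dots,t_k,z,a,b$ take the edges
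\[
c\to t_i,\quad t_i\bi a,\quad t_i\to b,\quad c\bi z,\quad c\bi a,\quad c\bi b,\quad z\to a,\quad z\to b .
\]
Let $G_0$ have the further edges $t_i\to z$ for all $i$, and let $G_1$ have the edges $t_i\bi z$ instead.

\begin{proposition}\label{prop:moves}
For every $d$, we have $\cV_d(G_0)=\cV_d(G_1)$, and every BAP $X$ with $\cV_d(X)=\cV_d(G_0)$ contains either all the edges $t_i\to z$ or all the edges $t_i\bi z$. So any sequence of equivalent BAPs that leads from $G_0$ to $G_1$ changes at least $k$ edges at once.
\end{proposition}

\begin{proof}
The nonadjacent pairs are $\{a,b\}$ and the $\{t_i,t_j\}$. The series $\sigma_{t_it_j}$ are computed in the common ancestral subgraph on $U'=\{c,t_1,\dots,t_k\}$. For $\sigma_{ab}$, apply Theorem~\ref{thm:sink} with $U=U'\cup\{z\}$. In $G_0$ the vertex $z$ is attached to $U'$ exactly as $b$ is, so $\alpha=0$. In $G_1$ it is attached as $a$ is, so $\beta=0$. In both graphs $\sigma_{ab}=F+A(1+C)^{-1}B$, with the same $F,A,B,C$. Proposition~\ref{prop:geometry}(a) gives the first claim.

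Now let $X$ be as stated. No other walk with the same ends has the same commutative monomial as a given path. By Proposition~\ref{prop:geometry}(b), $\nu_X$ and $\nu_{G_0}$ therefore agree on paths with nonadjacent ends. Hence $(t_i,z,t_j)$ and $(a,c,b)$ are colliders in $X$, while $(a,t_i,b)$ is not. Write $[\tau]=1$ if $\tau$ is a trek, and $[\tau]=0$ otherwise. Then
\begin{equation}\label{eq:four}
\nu(a,t_i,c,b)=[t_i,c,b]\,\big([a,t_i,c]-1\big).
\end{equation}
This equals $-1$ in $G_0$, and hence in $X$. It follows that $X$ has $c\to t_i$, an arrowhead at $t_i$ on the edge to $a$, and $t_i\to b$.

Suppose that $X$ contains both $t_1\to z$ and $t_2\bi z$. By acyclicity, $z$ has no child in $U$, so Theorem~\ref{thm:sink} applies. By locality, $A$ and $B$ are the same as for $G_0$. The walks with interior in $U$ and a single occurrence of $z$ can be recognized from their commutative monomials. So by \eqref{eq:once}, the commutative image of $\alpha\beta$ is zero. Commutative power series form a domain, so it remains to find a path in the support of each factor.

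If $z\to a$, then $\alpha(a,t_2,z)=\nu(a,t_2,z)-\nu(a,t_2,b)=-1$. Otherwise $\alpha(a,z)=1$. Similarly, $\beta(z,b)=1$ unless $z\to b$, so assume that $z\to b$. If $c\to z$, then $\beta(z,c,b)=\nu(z,c,b)-\nu(a,c,b)=1$. If $c\bi z$, then \eqref{eq:four} holds with $z$ in place of $a$, and
\[
\beta(z,t_1,c,b)=\nu(z,t_1,c,b)-\nu(a,t_1,c,b)=0-(-1)=1 .
\]
This contradiction completes the proof.
\end{proof}

\section{Discussion}\label{sec:discussion}

\subsubsection*{Contributions}
Theorem~\ref{thm:main} extends the comparison of unshielded colliders from acyclic digraphs to BAPs with vector-valued nodes, by replacing walks with two edges by walks of polynomial length. It accounts for all equality constraints, however deeply nested, and needs no common topological order. The criterion counts treks with signs, and is not phrased through the restricted trek separations proposed in \cite{DRW}. We have not tried to optimize $N(n)$ or the running time.

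\subsubsection*{Scalar nodes}
When the test accepts, the scalar models agree. When the nested trek counts differ on a path, the scalar models differ. In general, scalar equivalence means only that the commutative images agree. Differences might then cancel between walks that use the same edges equally often. We know of no such example.

\begin{problem}
Does equivalence of two BAPs with scalar nodes imply statement (iii) of Theorem~\ref{thm:main}?
\end{problem}

A positive answer would make our algorithm a deterministic replacement for the equivalence test of \cite{vO}.

\subsubsection*{Inclusion and feedback cycles}
The proof uses that the two models have the same free coordinates, and that one of the graphs can be dismantled sink by sink.

\begin{problem}
For vector-valued nodes, decide in deterministic polynomial time whether one BAP model is contained in another, and whether two simple cyclic graphs are equivalent.
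\end{problem}

\appendix

\section{Proof of Proposition~\ref{prop:geometry}}\label{app:geometry}

Call the blocks $\Sigma_{uv}$ indexed by steps \emph{free}. For a simple graph $G$, the map from parameters to free blocks has an invertible derivative at $(0,I)$, by \eqref{eq:trek}. So $\phi_G$ maps a neighborhood of $(0,I)$ onto the graph of an analytic function of the free blocks. We call this graph the \emph{branch} of $G$. Its Taylor series is given by Proposition~\ref{prop:rule}, and has no linear terms. The branch is Zariski dense in $\cV_d(G)$, whose dimension is therefore the number of free entries. If (iii) holds, the branches of $G$ and $H$ coincide near $I$. This proves (a).

For the BAP $H$, define $\Lambda(\Sigma)$ by the equations
\[
\big[(I-\Lambda)^T\Sigma(I-\Lambda)\big]_{pv}=0,\qquad p\in\pa(v).
\]
We solve them in topological order, as in \cite{BP}. For each $v$ they form a square linear system, whose matrix is the identity at $\Sigma=I$. So $\Lambda(\Sigma)$ and
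\[
\Omega(\Sigma)=(I-\Lambda(\Sigma))^T\Sigma(I-\Lambda(\Sigma))
\]
are rational and regular at $I$, with values $0$ and $I$ there. Since $H$ has no bows, they recover the parameters on the branch of $H$. The blocks $\Omega(\Sigma)_{uv}$ for distinct nonadjacent $u,v$ thus vanish on the branch, and hence on $\cV_d(H)$ wherever they are defined. Consequently, every positive definite $\Sigma\in\cV_d(H)$ at which these functions are defined equals $\phi_H(\Lambda(\Sigma),\Omega(\Sigma))$ and lies in $\cM_d(H)$. In particular, $\cV_d(H)$ coincides with the branch of $H$ near $I$.

Now let $\cV_d(G)=\cV_d(H)$. The rational functions above are defined at $\phi_G(0,I)$, and hence on a dense subset of $\cM_d(G)$. This subset lies in $\cM_d(H)$. If $G$ is a BAP, the roles may be exchanged, which proves (c).

Near $I$, the branch of $G$ lies in that of $H$. Comparing tangent spaces shows that the skeleton of $G$ is contained in that of $H$, and comparing dimensions shows that they are equal. So the two Taylor series agree as functions of matrices $s_{uv}=s_{vu}^T$. Let $E_{ij}$ denote matrix units, with indices starting at $0$. Substituting multiples of $E_{00}$ shows that the commutative images agree.

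Finally, let $\pi=(u_0,\dots,u_k)$ be a walk with $k<\min_wd_w$. Substitute
\[
s_{uv}=\sum_{i:\,(u_{i-1},u_i)=(u,v)}E_{i-1,i}+\sum_{i:\,(u_i,u_{i-1})=(u,v)}E_{i,i-1},
\]
which satisfies $s_{vu}=s_{uv}^T$. For a walk $\pi'$ of length $k$, the $(0,k)$ entry of $s^{\pi'}$ is $1$ if $\pi'=\pi$, and $0$ otherwise, because each factor must advance the index by one. So the component of degree $k$ of $\sigma_{u_0u_k}$ determines $\nu(\pi)$. This proves (b).\qed

\section{Proof of Lemma~\ref{lem:ops}}\label{app:automata}

Let $\theta$ range over the $(X,U)$-coordinates, and write $g/\theta$ for the right quotient in these coordinates. By \eqref{eq:trek} and (R1), each letter $s_e$ has an automaton of size $\poly(n)$. The proof consists of the chain rules of the free differential calculus \cite{Fox}.

(a) Since $g=g(1)+\sum_\theta(g/\theta)\theta$ and $\theta=\sum_e(\theta s_e^{-1})s_e$, we have
\begin{equation}\label{eq:fox}
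gs_e^{-1}=\sum_\theta(g/\theta)\,(\theta s_e^{-1}).
\end{equation}
Taking for $g$ the letters $s$ shows that the matrix $(\theta s_e^{-1})_{\theta,e}$ is the inverse of $(s_e/\theta)_{e,\theta}$. The latter has constant term $I$, and its entries have automata of size $\poly(n)$. By (R1), so do the series $\theta s_e^{-1}$. Formula \eqref{eq:fox} now gives an automaton for $gs_e^{-1}$, and left quotients are symmetric.

If $g$ lies in a closed space $\mathcal E$, then so does each $g/\theta$. Let $\mathcal H_\theta$ be a closed space of dimension $\poly(n)$ that contains $\theta s_e^{-1}$. By the product rule for quotients, $\mathcal E+\sum_\theta(g/\theta)\mathcal H_\theta$ is closed. It contains $gs_e^{-1}$.

(b) Consider the formula for $\theta_{uv}$ in Proposition~\ref{prop:rule}. By locality, $\kappa_z$ maps a coordinate that does not involve $z$ to the corresponding $(X,U\setminus\{z\})$-coordinate, and maps all other coordinates to zero. It therefore suffices to delete the letters involving $z$ from the automaton. Also, $(\kappa_zg)/\theta$ is either $\kappa_z(g/\theta)$ or zero, so closed spaces stay closed.

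(c) Extend $D_z$ to all series as the derivation with
\[
D_z(gh)=D_z(g)\,h+g\,D_z(h),\qquad
D_zs_{uv}=\begin{cases}s_{uv}\otimes1&\text{if }v=z,\\0&\text{otherwise,}\end{cases}
\]
where $g(x\otimes y)h=gx\otimes yh$. On walks from $a$ to $b$ this agrees with the earlier definition. Multiply two-tape series by the rule $(x\otimes y)(x'\otimes y')=xx'\otimes y'y$. For a word $w$ in the coordinates, let $\partial_\theta w$ be the sum of $x\otimes y$ over all factorizations $w=x\theta y$. The product rule gives
\begin{equation}\label{eq:chain}
D_zg=\sum_\theta(\partial_\theta g)(D_z\theta).
\end{equation}
If $g=c\,Wt$ with $W=(I-\sum_\theta A_\theta\theta)^{-1}$, then
\[
\partial_\theta g=\sum_{i,j}(A_\theta)_{ij}\,(cW)_i\otimes(Wt)_j ,
\]
which has a two-tape automaton of polynomial size. For $g=s_e$, equation \eqref{eq:chain} is a square linear system in the unknowns $D_z\theta$. Its matrix $(\partial_\theta s_e)$ has constant term $I$. By (R1), each $D_z\theta$ has a two-tape automaton of size $\poly(n)$. Inserting these into \eqref{eq:chain} gives the automaton for $D_zg$.\qed

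\end{document}
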